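\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathbf L}
\newcommand{\wH}{\widetilde H}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\Split}{\mathrm{Split}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rel}{rel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Group covers and relative categoricity: the converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

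\begin{document}
\maketitle

\begin{abstract}
Berarducci, Peterzil and Pillay proved that the universal cover of a connected semialgebraic Lie group is categorical over its field by a single $L_{\omega_1,\omega}$-sentence. We consider all abstract extensions with countable kernel of a connected group definable in an $o$-minimal expansion of the real field. Such an extension is a topological covering if and only if some relatively categorical sentence holds in its restriction to every elementary submodel of the field. Whether it is enough for the sentence to hold in the extension itself is independent of ZFC. We also determine when the first order theory and a standard kernel suffice, and we classify the relatively categorical extensions over the complex field.
\end{abstract}

\tableofcontents

\section{Introduction and preliminaries}

Two kinds of categoricity theorem for universal covers lie behind this paper. Over the complex field, Zilber \cite{Z} (see also \cite{BZ,BHP}) showed that $\exp\colon\C\to\C^*$ is determined by its first order theory, its kernel and its cardinality. Over the real field, Berarducci, Peterzil and Pillay \cite[Theorem 3.4]{BPP} proved a relative statement. Let $\pi\colon G\to H$ be the universal cover of a connected Lie group definable in the real field $M$. Form the structure $N=(G,\pi,M)$, in which $G$ carries only its group law and constants for the kernel. Then:
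\begin{itemize}
\item[(i)] $N$ satisfies an $L_{\omega_1,\omega}$-sentence which is \emph{relatively categorical}: every isomorphism between the field sorts of two of its models lifts to the models. The lift is unique.
\item[(ii)] $N$ is the only model of its full $L_{\omega_1,\omega}$-theory.
\end{itemize}
Their proof approximates $G$ by finite covers of $H$. We ask which abstract extensions of $H$ have these properties, allowing any countable kernel and any $o$-minimal expansion $M$ of the real field in a countable language. The natural converse is:
\begin{itemize}
\item[$(*)$] Whenever such an $N$ satisfies a relatively categorical sentence, $G$ has a group topology for which $\pi$ is a covering.
\end{itemize}

Section 2 extends (i) to all coverings with countable kernel and determines when lifts are unique (Theorem \ref{positive}). The kernel need not be central, finitely generated or residually finite. We then show that the first order theory and a standard kernel suffice exactly when $H$ is perfect or the centre of the kernel is the direct sum of a divisible and a bounded group. In every other case no omission of countably many types suffices, and there are $2^{2^{\aleph_0}}$ models over the reals with standard kernel (Theorem \ref{omitting}). For the circle, \cite[Theorem 3.12]{BPP} gave $2^{\aleph_0}$ of them.

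Section 3 contains the main results. Theorem \ref{main} says, in ZFC, that $\pi$ is a covering \emph{if and only if} some relatively categorical sentence holds in the restrictions of $N$ to all elementary submodels of $M$. Theorem \ref{central} characterizes the central extensions which satisfy a relatively categorical sentence, and shows that (ii) holds for every central extension. Theorem \ref{independent} says that $(*)$ itself is independent of ZFC, so the condition on submodels cannot be removed. Finally, over the complex field only extensions induced by isogenies are relatively categorical (Theorem \ref{complex}). This includes the negative answer for $\exp$ conjectured in \cite[\S3.2]{BPP}.

Several ideas come from earlier work. That relative categoricity forces definability goes back, in first order logic, to Gaifman; see \cite{P2} for a current account. The infinitary tool that we use is Feferman's uniform reduction \cite{Fe}. Mackey \cite{Ma} showed that Borel cocycles give topological extensions of locally compact groups, and Lemma \ref{complement} is a category version of this principle. For Borel abelian extensions of vector groups by countable groups see \cite{KR,Ri,Lu2}. Those results start from a measurable cocycle. Categoricity does not directly provide one, since it only describes the restrictions of $G$ to countable subgroups of $H$ up to isomorphism. Proposition \ref{descriptive} closes this gap. The Polish group of cocycles, and the role of Ulm subgroups in the complexity of splitting, are studied in \cite{BLP,Lu1}. We do not address the other question of \cite{BPP}, whether all finite central extensions are coverings; for that see \cite{BP}.

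\medskip\noindent
Here are our conventions. Except in subsection \ref{sec-complex}, $M$ is an $o$-minimal expansion of the real field in a countable language, and $H\ne1$ is a definably connected $\emptyset$-definable group. By \cite{P1} it is a connected Lie group. Its universal cover is $p\colon\wH\to H$, with kernel $\Pi$. We fix an exact sequence of abstract groups
$$1\longrightarrow\Gamma\longrightarrow G\stackrel{\pi}{\longrightarrow}H\longrightarrow1$$
with $\Gamma$ countable, and write $Z$ for the centre of $\Gamma$. The structure $N=(G,\pi,M)$ has a constant for each element of $\Gamma$. For $K\preceq M$ put
$$N|K=(\pi^{-1}(H(K)),\pi,K).$$
We call $\pi$ a \emph{covering} if it is a covering map for some group topology on $G$, not necessarily connected. Sentences and formulas are in $L_{\omega_1,\omega}$ unless called first order. By L\"owenheim--Skolem, a sentence true in $N$ is true in $N|K$ for some countable $K\prec M$ containing any given countable set.

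For every $n$ there is $k_n$ such that each element of $H$ is a product of $k_n$ $n$th powers \cite[Lemma 8.1]{HPP}. Hence the abelianization $H(M')^\ab$ is divisible for all $M'\equiv M$. The group $[\wH,\wH]$ is closed, connected and simply connected, and $\wH^\ab\cong\R^d$ \cite[\S3.18]{V}. So if $H$ is not perfect, it maps onto a $\Q$-vector space of dimension $2^{\aleph_0}$.

We use the following facts on abelian groups \cite{Fu}. We can write $Z=D\oplus R$ with $D$ divisible and $R$ reduced. A group $A$ is \emph{cotorsion} if $\Ext(\Q,A)=0$. Quotients of cotorsion groups are cotorsion, and so are $\aleph_1$-saturated groups. A countable group is cotorsion if and only if it is the direct sum of a divisible and a bounded group. It is then a direct summand of any abelian group in which it is pure.

Cocycles are normalized and have trivial action. For a $2$-cocycle $c\colon Q^2\to Z$, let $Q\times_c\Gamma$ be the set $Q\times\Gamma$ with the law $(x,a)(y,a')=(xy,aa'c(x,y))$. Isomorphisms of extensions are the identity on kernel and quotient. Those from $Q\times_c\Gamma$ to $Q\times_{c'}\Gamma$ are the maps $(x,a)\mapsto(x,a\,b(x))$, where $b\colon Q\to Z$ has coboundary $c-c'$.

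\begin{example}\label{circle}
Let $H=\R/\Z$, realized on $[0,1)$, and let $h$ be the carrying cocycle, so that $H\times_h\Z=\R$. Take a Hamel basis containing $1$, let $r$ be another of its elements, and let $\lambda\colon H\to\Q$ give the coefficient of $r$. Choose a symmetric cocycle $\xi\colon\Q^2\to\Z$ which is not a coboundary, and put $G=H\times_{h+\lambda^*\xi}\Z$. Every covering of $H$ splits over the subgroup $\Q r$, because one-parameter subgroups lift. In particular $h$ is a coboundary there, while $\lambda^*\xi$ is not. So $G$ is not a covering. Nevertheless it is elementarily equivalent to the universal cover (Lemma \ref{twist}), and we will see that it is relatively categorical if the basis is projective.
\end{example}

\section{Covers with countable kernel}

\subsection{Cocycles and splittings}

The second part of the next lemma is essentially \cite[Theorem 8.5]{HPP}. We include the proof to keep track of parameters.

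\begin{lemma}\label{cover}
The map $\pi$ is a covering if and only if there is an abstract homomorphism $t\colon\wH\to G$ with $\pi t=p$ whose image centralizes $\Gamma$. In that case $G\cong H\times_h\Gamma$ for a cocycle $h\colon H^2\to Z$ with finite image and first order $\emptyset$-definable fibres.
\end{lemma}

\begin{proof}
If $\pi$ is a covering, lift $p$ to the identity component of $G$. This component centralizes the discrete normal subgroup $\Gamma$. Conversely, $t$ identifies $G$ with the quotient of $\wH\times\Gamma$ by the discrete subgroup $\{(z,t(z)^{-1}):z\in\Pi\}$, and this quotient covers $H$.

By \cite{P1} and cell decomposition, $H$ has a finite partition into $\emptyset$-definable sets $X_i$, each $\emptyset$-definably homeomorphic to a cell in the group topology. Choose a section $s$ of $p$ which is continuous on each $X_i$, with $s(1)=1$. The function $s(x)s(y)s(xy)^{-1}\in\Pi$ is locally constant on each set $\{(x,y)\in X_i\times X_j:xy\in X_k\}$. Such a set is a finite union of connected $\emptyset$-definable sets. So we may take $h(x,y)=t(s(x)s(y)s(xy)^{-1})$.
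\end{proof}

\begin{lemma}\label{split}
There is a sentence $\Split$, in the language of groups with constants for $Z$, with the following property. A central extension $E$ of a group $Q$ by $Z$ splits if it satisfies $\Split$. The converse holds when $Q^\ab$ is divisible.
\end{lemma}

\begin{proof}
The Ulm subgroups of an abelian group $A$ are $A^0=A$ and $A^{\beta+1}=\bigcap_{n>0}nA^\beta$, with intersections at limits. Fix a countable ordinal $\alpha$ with $Z^\alpha=D$. Let $A=E^\ab$. By induction, the preimage of $A^\beta$ in $E$ is defined by a formula for each $\beta\le\alpha$. Let $\Split$ say
$$[E,E]\cap Z=1,\qquad A=Z+A^\alpha,\qquad Z\cap A^\alpha=D.$$
If this holds, write $A^\alpha=D\oplus B$. Then $A=Z\oplus B$, so $E$ retracts onto $Z$. If $E=Z\times Q$ with $Q^\ab$ divisible, then $A^\alpha=D\oplus Q^\ab$, and $\Split$ holds.
\end{proof}

Given a cocycle $c\colon Q^2\to Z$, let $E^c$ be the set $E$ with the new law $g*g'=gg'c(\pi g,\pi g')^{-1}$. It splits exactly when $E\cong Q\times_cZ$. So if $E$, $Q$ and the fibres of $c$ are given by formulas and $Q^\ab$ is divisible, then ``$E\cong Q\times_cZ$'' is expressed by a formula.

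\begin{lemma}\label{local}
Let $Q$ be a directed union of subgroups $Q_i$ with divisible abelianizations. Two central extensions of $Q$ by $Z$ which are isomorphic over each $Q_i$ are isomorphic.
\end{lemma}

\begin{proof}
Subtracting cocycles, we must split an extension $E$ whose restrictions $E_i$ have retractions onto $Z=D\oplus R$. There is no nontrivial homomorphism $Q_i\to R$. So the $R$-components of the retractions are compatible and give a homomorphism $E\to R$. Moreover $[E,E]=\bigcup[E_i,E_i]$ meets $Z$ trivially. As $D$ is divisible, the projection $Z\to D$ therefore extends to $E^\ab$. The two maps together retract $E$ onto $Z$.
\end{proof}

\subsection{Relative categoricity}

For the rest of section 2, $\pi$ is a covering and $h$ is as in Lemma \ref{cover}.

\begin{theorem}\label{positive}
There is a sentence whose models are, up to isomorphism, exactly the structures $(H(M')\times_h\Gamma,pr_1,M')$ with $M'\equiv M$. It is relatively categorical and holds in $N|K$ for every $K\preceq M$. Lifts of isomorphisms are always unique if and only if $H$ is perfect or $Z$ is reduced.
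\end{theorem}

\begin{lemma}\label{perfect}
If $H$ is perfect, so is $H(M')$ for all $M'\equiv M$.
\end{lemma}

\begin{proof}
We bound the commutator length in $H$. As the Lie algebra $\mathfrak h$ is perfect, its radical $\mathfrak r$ is nilpotent and equals $[\mathfrak h,\mathfrak r]$. Let $J_1\ge J_2\ge\cdots$ be the lower central series of the radical $J_1$ of $H$, with Lie algebras $\mathfrak r_i$. The space $\mathfrak r_1/\mathfrak r_2$ is the sum of the images of finitely many maps $\mathrm{Ad}(x)-1$. For $i>1$, $\mathfrak r_i/\mathfrak r_{i+1}$ is the sum of the images of $\mathfrak r_{i-1}$ under finitely many maps $\mathrm{ad}(X)$ with $X\in\mathfrak r$. So modulo $J_{i+1}$ each element of $J_i$ is a product of boundedly many commutators.

It remains to treat the semisimple group $S=H/J_1$. Its centre is finite, since the kernel of the action of $H$ on $\mathfrak h/\mathfrak r$ is definable and so has finitely many components. Thus $S=K_0AK_0$ with $K_0$ compact, by the Cartan decomposition. By Baire's theorem commutator length is bounded near $1$, hence on $K_0$. It is bounded on $A=\exp\mathfrak a$ because $\mathfrak a=\sum_w(w-1)\mathfrak a$, where $w$ ranges over the restricted Weyl group.
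\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The sentence says that the field sort satisfies $Th(M)$, that $\pi$ is a homomorphism onto $H$ whose kernel is the named copy of $\Gamma$, that $C=C_G(\Gamma)$ maps onto $H$, and that $C^h\models\Split$. The listed structures satisfy it by Lemma \ref{split}. In any model with field sort $M'$ we have $C\cong H(M')\times_hZ$ and $G=C\Gamma$, so $G\cong H(M')\times_h\Gamma$. This proves the first two assertions.

Two lifts differ by a homomorphism $H(M')\to Z$. This is trivial if $Z$ is reduced or, by Lemma \ref{perfect}, if $H$ is perfect. Otherwise there is a nontrivial homomorphism $H\to\Q\to Z$.
\end{proof}

The construction of the sentence uses only the cocycle $h$. It therefore applies in any $o$-minimal structure in a countable language, for instance to $o$-minimal universal covers over arbitrary real closed fields.

\subsection{Standard kernels and omitting types}

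Let $\sigma_0$ be the first order theory of $N$ together with ``every element of $\ker\pi$ is named''. An \emph{omitting types sentence} is a countable conjunction of sentences $\forall\bar x\bigvee_j\varphi_j(\bar x)$ with the $\varphi_j$ first order.

\begin{theorem}\label{omitting}
The following are equivalent.
\begin{enumerate}
\item $\sigma_0$ is relatively categorical.
\item $N$ satisfies a relatively categorical omitting types sentence.
\item $H$ is perfect, or $Z$ is the direct sum of a divisible and a bounded group.
\end{enumerate}
If they fail, $\sigma_0$ has $2^{2^{\aleph_0}}$ pairwise non-isomorphic models with field sort $M$.
\end{theorem}

Let $K\preceq M$ and let $\lambda$ be a homomorphism of $H(K)$ onto a $\Q$-vector space $V$. For a symmetric cocycle $\xi\colon V^2\to Z$ put
$$N_\xi=(H(K)\times_{h+\lambda^*\xi}\Gamma,pr_1,K).$$
These structures have a common universe, and $N_0\cong N|K$.

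\begin{lemma}\label{twist}
\begin{enumerate}
\item $N_\xi\cong N_\eta$ if and only if $\xi-\eta$ is a coboundary.
\item All the $N_\xi$ are elementarily equivalent.
\item Suppose that $\xi_i\to\xi$ pointwise, with $Z$ discrete. If a first order statement $\varphi(\bar a)$ holds in every $N_{\xi_i}$, it holds in $N_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $K$ is rigid, and $V$ is a direct summand of the divisible group $H(K)^\ab$. So (1) follows from the injectivity of the maps
$$\Ext(V,Z)\to\Ext(H(K)^\ab,Z)\to H^2(H(K),Z).$$

Let $\U$ be a nonprincipal ultrafilter on $\omega$, and let $\xi_i$ and $\xi$ be arbitrary. The sequence $(\xi_i-\xi)_i$ defines a symmetric cocycle on $V^\U$ with values in $Z^\U$. As $Z^\U$ is cotorsion, this is the coboundary of some $b\colon V^\U\to Z^\U$. Then $(x,a)\mapsto(x,a\,b(\lambda^\U x))$ gives an isomorphism $\prod_\U N_{\xi_i}\to N_\xi^\U$. Constant sequences yield (2).

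If $\xi_i\to\xi$, the cocycle vanishes on $V^2$, so $b|V$ is a homomorphism. Extend this homomorphism to $V^\U$ using a linear projection onto $V$, and subtract it from $b$. The isomorphism now fixes all standard points, and (3) follows from \L o\'s's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omitting}]
$(1\to2)$ is clear.

$(3\to1)$ The group $E=C_G(\Gamma)^h$ is first order definable, and in $N$ it is $Z\times H$. So for all $k$ and $n$, $Th(N)$ says two things. A product of $k$ commutators of $E$ which lies in $Z$ is trivial. An element of $Z$ which is an $n$th power times $k$ commutators is an $n$th power in $Z$. Hence in any model of $\sigma_0$, $Z$ is a pure subgroup of $E^\ab$. If $Z$ is cotorsion, it is a direct summand. If $H$ is perfect, it equals $E^\ab$ by Lemma \ref{perfect}. Either way $E$ splits, and the model is one of those in Theorem \ref{positive}.

$(2\to3)$ Let $\sigma$ be as in (2), and suppose that $H$ is not perfect. Choose a surjective homomorphism $\lambda\colon H\to\Q$ and a countable $K\prec M$ with $N|K\models\sigma$ and $\lambda(H(K))=\Q$. The symmetric cocycles $\Q^2\to Z$ form a Polish group $X$. The subgroup $B$ of coboundaries is dense, since finitely generated subgroups of $\Q$ are free. By categoricity and Lemma \ref{twist}(1), $B=\{\xi:N_\xi\models\sigma\}$. By Lemma \ref{twist}(3), each first order statement defines a clopen subset of $X$. So $B$ is a dense $G_\delta$ subgroup, and therefore $B=X$. That is, $\Ext(\Q,Z)=0$.

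If (3) fails, take $K=M$ and $\dim V=2^{\aleph_0}$. Then $\Ext(V,Z)$ is a product of $2^{\aleph_0}$ copies of $\Ext(\Q,Z)\ne0$, and Lemma \ref{twist} gives the last assertion.
\end{proof}

\begin{remark}
If $Z$ is finitely generated, we can take $\alpha=1$ in Lemma \ref{split}. It then suffices to add to $\sigma_0$ the axiom
$$\forall x\in E\ \bigvee_{z\in Z}\ \bigwedge_{n>0}\ (xz\text{ is a product of $k_n$ $n$th powers in }E).$$
When (3) fails, Theorem \ref{omitting} shows that this extra alternation of infinitary connectives is unavoidable.
\end{remark}

\section{Abstract extensions}

\subsection{The converse}

We no longer assume that $\pi$ is a covering. Let $W$ be the countable set of group words in variables $x_0,x_1,\ldots$ with constants from $\Gamma$. For $\bar g\in G^\omega$ put $\rel(\bar g)=\{w\in W:w(\bar g)=1\}$. The \emph{diagram} of the extension is
$$\D(G)=\{(\pi\bar g,\rel(\bar g)):\bar g\in G^\omega\}\subseteq H^\omega\times2^W.$$

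\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\pi$ is a covering.
\item Some relatively categorical sentence holds in $N|K$ for all $K\preceq M$.
\item There is a sentence such that, for each countable $K\prec M$, $N|K$ is up to isomorphism its unique model with field sort $K$.
\item $\D(G)$ is analytic.
\end{enumerate}
\end{theorem}

By a \emph{pointclass} we mean a class of subsets of Polish spaces which contains the Borel sets and is closed under countable unions, countable intersections, Borel preimages and projections. The smallest pointclass consists of the analytic sets. The smallest one closed under complements consists of the \emph{$\sigma$-projective} sets. By induction, the $\sigma$-projective subsets of $\R^n$ are exactly those defined in $M$ by formulas without parameters.

\begin{theorem}\label{central}
If $N$ satisfies a relatively categorical sentence, then $\D(G)$ is $\sigma$-projective. For central $\Gamma$ the converse holds. Moreover, for every central extension, $N$ is up to isomorphism the only model of its full $L_{\omega_1,\omega}$-theory.
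\end{theorem}

\begin{theorem}\label{independent}
If ZFC is consistent, it neither proves nor refutes $(*)$. More precisely:
\begin{enumerate}
\item $(*)$ holds after adding $\aleph_1$ Cohen reals to the constructible universe $\LL$.
\item In $\LL$ some extension of $\R/\Z$ by $\Z$ is elementarily equivalent to the universal cover and satisfies a relatively categorical sentence with unique lifts, but is not a covering.
\end{enumerate}
\end{theorem}

We first show that an extension with a sufficiently regular diagram is a covering. The three theorems are proved in subsection \ref{sec-proofs}.

\subsection{Tame diagrams}

The next definition lets us treat ZFC and the Cohen model together.

\begin{definition}
A pointclass $\Lambda$ is \emph{tame} if every nonempty Polish space carries a countably complete filter of \emph{large} sets such that:
\begin{itemize}
\item[(T1)] Comeagre sets are large, large sets are dense, homeomorphisms preserve largeness, and every large set has a large subset in $\Lambda$.
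\item[(T2)] If $A\subseteq X$ is large, so is $A\times Y$. If $A\subseteq X\times Y$ is large, so is $\{x:A_x\text{ is large}\}$.
\item[(T3)] If $A\subseteq X\times Y$ is in $\Lambda$ and has large projection to $X$, there is a Borel map $u\colon X\to Y$ such that $\{x:(x,u(x))\in A\}$ is large.
\end{itemize}
\end{definition}

\begin{lemma}\label{tame}
The analytic sets form a tame pointclass. After adding $\aleph_1$ Cohen reals to $\LL$, so do the $\sigma$-projective sets.
\end{lemma}

\begin{proof}
In the first case let large mean comeagre. Then (T2) is the Kuratowski--Ulam theorem. For (T3), the Jankov--von Neumann theorem gives a Baire measurable uniformization, and this is continuous on a dense $G_\delta$. See \cite[8.38, 8.41, 18.1, 21.6]{K}.

In the second case, call a point \emph{generic over} a real $a$ if it lies in every dense open set coded in $\LL[a]$. We only consider reals $a$ which code the spaces involved. Call a set large if, for some $a$, it contains all points generic over $a$. We use the standard fact that for every real $a$ the universe is an extension of $\LL[a]$ by $\aleph_1$ Cohen reals. (The real $a$ is added by a countable part of the forcing, and a quotient of a countable forcing is countable.) Thus the points generic over $a$ are dense. They form a projective set, and dense $G_\delta$ sets and homeomorphisms are coded by reals. This gives (T1). The product lemma for forcing gives (T2).

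For (T3), let $A$ be definable from $a$, where $a$ also witnesses that the projection is large. Let $x$ be generic over $a$ and choose $y$ with $(x,y)\in A$. Then $y\in\LL[a,x,c]$ for some Cohen real $c$ over $\LL[a,x]$. So $y=f(x,c)$ for a Borel map $f$ coded in $\LL[a]$. For any pair $(x',c')$ generic over $a$, the universe is an extension of $\LL[a,x',c']$ by the same homogeneous forcing. Hence $(x',f(x',c'))\in A$ is equivalent to a fixed statement in $\LL[a,x',c']$. By the forcing theorem, it holds for all generic pairs in a neighbourhood $U\times U'$ of $(x,c)$. Thus $f(\cdot,c)$ uniformizes $A$ at every point of $U$ generic over $(a,c)$. Countably many such sets $U$ have dense union, and we patch the corresponding maps together.
\end{proof}

\begin{proposition}\label{descriptive}
If $\D(G)$ belongs to a tame pointclass, then $\pi$ is a covering.
\end{proposition}

Fix a tame pointclass $\Lambda$. ``Almost all'' will mean all points of some large set. We need two observations.

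(a) \emph{If countably many sets in $\Lambda$ have large union, one of them contains almost all points of some nonempty open set.} Indeed, apply (T3) with $Y=\omega$. A Borel map to $\omega$ is constant on a comeagre subset of some nonempty open set.

(b) \emph{A connected Lie group has no proper subgroup of countable index in $\Lambda$.} Indeed, if $B$ consists of almost all points of an open set $U$, then $BB^{-1}=UU^{-1}$ by (T1). Applying (a) to the right cosets, we see that such a subgroup is open.

Let $1\to\Delta\to F\stackrel{q}{\to}Q\to1$ be an extension of a Lie group by a countable group. A \emph{coding} of it is a surjection $e\colon P\to F$, with $P\in\Lambda$, such that $qe$ is the restriction of a Borel map and
$$\{(v_1,v_2,v_3)\in P^3:e(v_1)e(v_2)=e(v_3)\}\in\Lambda.$$
Fixing a code for $1$, we see that the relation $e(v)=e(v')$ is also in $\Lambda$. Call $A\subseteq F$ \emph{coded} if $e^{-1}(A)\in\Lambda$; then $q(A)\in\Lambda$. Coded sets are closed under products, inverses, and countable unions and intersections. In particular a coded set generates a coded subgroup.

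\begin{lemma}\label{complement}
Suppose that $Q$ is connected and simply connected and that $F$ has a coding. Then $\Delta$ has a coded complement $S$ in $F$, and $S$ lies in every coded subgroup of countable index.
\end{lemma}

\begin{proof}
By (T3) and (T1) there are a Borel map $u$ and a large set $Q_0\in\Lambda$ such that $s=eu$ is a section of $q$ over $Q_0$. For $\delta\in\Delta$ consider the set
$$\{(x,y):x,y,xy\in Q_0,\ s(x)s(y)=\delta s(xy)\}.$$
These sets are in $\Lambda$, and their union is large by (T1) and (T2). By (a), for some $\delta$ the set contains almost all points of a nonempty open box $U\times U'$. After shrinking $U$, there is a nonempty open set $O$ contained in $bU'$ for all $b\in U$. By (T2) there is $B\subseteq U\cap Q_0$ in $\Lambda$, containing almost all points of $U$, such that each $b\in B$ satisfies $s(b)s(y)=\delta s(by)$ for almost all $y\in U'$.

Let $a,b\in B$. Substituting $w=by$, we obtain
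\begin{equation}\label{generic}
s(a)s(b)^{-1}\cdot\delta s(w)=\delta s(ab^{-1}w)\quad\text{for almost all }w\in O.
\end{equation}
So $\ell(ab^{-1})=s(a)s(b)^{-1}$ is a well defined section of $q$ over $BB^{-1}=UU^{-1}$. If $z,z'$ are close to $1$, the open set $O\cap z'^{-1}O$ is nonempty. For almost all $w$ in it, (\ref{generic}) gives
$$\ell(z)\ell(z')\,\delta s(w)=\ell(z)\,\delta s(z'w)=\delta s(zz'w)=\ell(zz')\,\delta s(w).$$
Thus $\ell$ is multiplicative near $1$.

By the monodromy principle \cite[III, \S6.1]{Bo}, a local homomorphism from a connected simply connected Lie group to an abstract group agrees near $1$ with a homomorphism. Let $\tau\colon Q\to F$ be this homomorphism. It is a section of $q$, as any neighbourhood of $1$ generates $Q$. For a small nonempty open $U_1\subseteq U$, the complement $S=\tau(Q)$ is generated by $s(B\cap U_1)s(B\cap U_1)^{-1}$. Hence $S$ is coded.

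If $F_1$ is a coded subgroup of countable index, then $q(F_1\cap S)=Q$ by (b), so $S\le F_1$.
\end{proof}

The diagram does not directly code the elements of $G$, which may be moved by automorphisms of the extension. We therefore apply the lemma to three pieces of the extension which can be coded.

\begin{proof}[Proof of Proposition \ref{descriptive}]
Let $q\colon E=G\times_H\wH\to\wH$ be the pullback of $\pi$. A relation holds in $E$ exactly when it holds in both coordinates, so $\D(E)\in\Lambda$. Therefore
\begin{equation}\label{principle}
\{y:\exists\bar g\in E^\omega\ (y,q\bar g,\rel(\bar g))\in A\}\in\Lambda\quad\text{for every Borel set }A.
\end{equation}
By Lemma \ref{cover} it suffices to find a complement to $\Gamma$ in $E$ which centralizes $\Gamma$.

\emph{Step 1: the action on the kernel.} Let $F$ be the image of $E$ in the Polish group $\wH\times\Aut(\Gamma)$, under $q$ and conjugation. It is an extension of $\wH$ by $\Gamma/Z$. By (\ref{principle}), $F\in\Lambda$, so the identity map is a coding. The stabilizer of each $\gamma\in\Gamma$ is coded and has countable index. Hence the complement given by Lemma \ref{complement} is $\wH\times\{\mathrm{id}\}$, and $C_E(\Gamma)$ maps onto $\wH$. Replace $E$ by $C_E(\Gamma)$, a central extension of $\wH$ by $Z$. Then (\ref{principle}) still holds, and we must retract $E$ onto $Z$.

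\emph{Step 2: commutators.} Now let $F=Z[E,E]$, an extension of the simply connected group $[\wH,\wH]$ by $Z$. On $P=Z\times\bigsqcup_k\wH^{2k}$ define
$$e(z,x_1,y_1,\ldots,x_k,y_k)=z\,[\tilde x_1,\tilde y_1]\cdots[\tilde x_k,\tilde y_k],$$
where the tildes denote arbitrary lifts to $E$. This is well defined by centrality, and it is a coding by (\ref{principle}). Write $F=Z\times S$ as in Lemma \ref{complement}.

Conjugation by $g\in E$ is induced by a homeomorphism of $P$. So $gSg^{-1}$ is a coded subgroup of countable index in $F$, and hence contains $S$. Thus $S$ is normal in $E$, and $F/S$ is central in $E/S$. For fixed $g$, the map $y\mapsto[g,\tilde y]S$ is then a homomorphism from $\wH$ to the countable group $F/S$. Its kernel $\{y:e(1,qg,y)\in S\}$ is in $\Lambda$, so the map is trivial by (b). Therefore $[E,E]\le S$, and $[E,E]\cap Z=1$. It follows that the projection of $Z=D\oplus R$ onto $D$ extends to $E$.

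\emph{Step 3: the abelian part.} Finally let $F=E/D[E,E]$, an abelian extension of $\wH^\ab=\R^d$ by $R$. Let $P$ be the set of pairs $(v,(r_n))\in\R^d\times R^\omega$ for which there are $f_n\in F$ over $v/n!$ with
$$f_n-(n+1)f_{n+1}=r_n\qquad(n\ge0).$$
The $f_n$ are unique. Indeed, the differences $d_n\in R$ between two solutions satisfy $d_n=(n+1)d_{n+1}$, so they generate a divisible subgroup of the reduced group $R$. Put $e(v,(r_n))=f_0$. This map is onto $F$.

An equation in $F$ is witnessed by a relation in $E$ involving finitely many further elements. So (\ref{principle}) applies both to $P$ and to the graph of addition, and $e$ is a coding. By Lemma \ref{complement}, $F$ retracts onto $R$. Together with Step 2 this retracts $E$ onto $Z$.
\end{proof}

\subsection{From sentences to diagrams}\label{sec-proofs}

\begin{lemma}\label{diagram}
Let $\sigma$ be a sentence and $\Lambda$ a pointclass. Let $\mathcal K\subseteq M^\omega$ be a set in $\Lambda$ consisting of injective enumerations of models $K\prec M$ with $N|K\models\sigma$. Suppose that each countable subset of $M$ lies in one of these $K$. Suppose also that, for each of them, every model of $\sigma$ with field sort $K$ is isomorphic to $N|K$ over $K$. Then $\D(G)\in\Lambda$.
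\end{lemma}

\begin{proof}
We claim that $(\bar x,r)\in\D(G)$ if and only if there are $j\in\mathcal K$, a model $(G',\pi',M')$ of $\sigma$ with both universes $\omega$, and $\bar g\in G'^\omega$ such that
$$j\colon M'\to M\text{ is an embedding},\qquad j\pi'\bar g=\bar x,\qquad\rel(\bar g)=r.$$
From left to right, take a copy of $N|K$ for $K$ containing $\bar x$. From right to left, extend $j$ to an isomorphism onto $N|j(M')$. Apart from $j\in\mathcal K$, all these conditions are Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1\to2)$ is Theorem \ref{positive}, and $(2\to3)$ is clear. For $(3\to4)$ apply Lemma \ref{diagram} to the Borel set of all injective enumerations of elementary submodels of $M$. These submodels are rigid, so the isomorphisms given by (3) are over $K$. Finally $(4\to1)$ follows from Lemma \ref{tame} and Proposition \ref{descriptive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
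Let $\sigma$ be relatively categorical and true in $N$. Add constants $c_0,c_1,\ldots$ in the field sort. Let $\varphi(\bar c)$ say that they injectively enumerate an elementary submodel $K$ and that $\sigma$ holds when relativized to $N|K$.

We recall the uniform reduction argument. Consider the structures $(M',\bar c)$ on $\omega$ which are the field sort of a countable model of $\sigma\wedge\varphi$, and likewise those for $\sigma\wedge\neg\varphi$. These two sets are analytic and invariant under isomorphism. They are disjoint by relative categoricity. So an invariant Borel set separates them, and by the Lopez-Escobar theorem \cite[16.8]{K} it is defined by a sentence $\theta(\bar c)$ in the language of $(M,\bar c)$. By L\"owenheim--Skolem, $\varphi$ and $\theta$ define the same set $\mathcal K\subseteq M^\omega$ in $N$. By induction on $\theta$ this set is $\sigma$-projective, and Lemma \ref{diagram} applies.

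Conversely, suppose that $\Gamma$ is central and $\D(G)$ is $\sigma$-projective. Let $P$ be the set of pairs $v=(\bar x,c)\in H^\omega\times\Gamma^{\omega\times\omega}$ such that $\bar x$ injectively enumerates a subgroup $H_v$ with divisible abelianization and $c$ lists the cocycle $c_v$ of a section of $\pi$ over $H_v$. Then $P$ is $\sigma$-projective. Identify the ambient space with $\R$ by a Borel bijection. The set $P$, the maps $v\mapsto x_i$ and the conditions $c(i,j)=\gamma$ are now defined by formulas of $M$. Let $\sigma$ say that:
\begin{itemize}
\item the field sort satisfies $Th(M)$, and $G$ is a central extension of $H$ by the named copy of $\Gamma$;
\item these formulas define a directed family of subgroups $H_v$ with divisible abelianizations and union $H$, together with cocycles $c_v$ on them;
\item $\pi^{-1}(H_v)\cong H_v\times_{c_v}\Gamma$ for every $v\in P$.
\end{itemize}
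The last clause is expressible by Lemma \ref{split}. The sentence holds in $N$, since the groups $H(K)$ with $K\prec M$ countable are among the $H_v$. It is relatively categorical by Lemma \ref{local}.

For the last assertion, let $\Gamma$ be central and let $(G',\pi',M')$ satisfy all sentences true in $N$. Then $M'$ is archimedean and realizes the type of every real tuple, so we may take $M'=M$. Also $G'$ is a central extension by $\Gamma$. Let $K\prec M$ be countable and let $c$ be a cocycle for $G$ over $H(K)$. Every real is defined by its cut, so $H(K)$ and the fibres of $c$ are defined by formulas. By Lemma \ref{split}, $G'$ and $G$ are isomorphic over $H(K)$. By Lemma \ref{local} they are isomorphic over $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{independent}]
(1) follows from Theorem \ref{central}, Lemma \ref{tame} and Proposition \ref{descriptive}.

(2) In $\LL$ there is a projective Hamel basis, even a coanalytic one \cite{Mi}. Rescale it to contain $1$ and use it in Example \ref{circle}. The cocycle $h+\lambda^*\xi$ is then projective, and hence so is the diagram. Theorem \ref{central} gives a relatively categorical sentence. Lifts are unique because divisible groups have no nontrivial homomorphisms to $\Z$. The other assertions were noted in the example.
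\end{proof}

\subsection{The complex case}\label{sec-complex}

Let $k\subset\C$ be a countable algebraically closed field, $M$ the complex field with constants for $k$, and $H$ a connected algebraic group over $k$. As before, $G$ is any extension of $H$ by a countable group $\Gamma$. Recall that the finite covers $\wH/n\Pi\to H$ are isogenies of connected algebraic groups defined over $k$.

\begin{theorem}\label{complex}
$N$ satisfies a relatively categorical sentence if and only if there are an isogeny $H_1\to H$ and a homomorphism $H_1\to G$ over $H$ whose image centralizes $\Gamma$. For the universal cover this happens exactly when $\Pi$ is finite.
\end{theorem}

\begin{proof}
Put $C=C_G(\Gamma)$. Suppose that such a homomorphism exists, and let $\rho\colon F\to Z$ be its restriction to the kernel $F$ of the isogeny. The group
$$(C\times_HH_1)/\{(\rho(f),f):f\in F\}$$
is an $\emptyset$-interpretable central extension of $H$ by $Z$. It splits exactly when $\rho$ extends to a homomorphism $H_1\to C$ over $H$. Any such homomorphism identifies $G$ with $(H_1\times\Gamma)/\{(f,\rho(f)^{-1}):f\in F\}$. So $\Split$ gives a relatively categorical sentence as in Theorem \ref{positive}.

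Conversely, let $\sigma$ be relatively categorical and true in $N$. The countable algebraically closed fields $K\subset\C$ of infinite transcendence degree over $k$ are all conjugate under $\Aut(\C/k)$, and these automorphisms lift to $N$. As $N|K\models\sigma$ for one such $K$, the same holds for all of them. Their enumerations form a Borel set. Lemma \ref{diagram} and Proposition \ref{descriptive} apply without change and show that $\pi$ is a covering. Let $t\colon\wH\to C$ be as in Lemma \ref{cover}, and write $t|\Pi=\rho_D+\rho_R$ according to $Z=D\oplus R$.

\emph{Claim.} $\rho_R$ has finite image.

For reduced $A$, the cotorsion hull $A^\bullet=\Ext(\Q/\Z,A)$ is a reduced cotorsion group containing $A$, and it is functorial in $A$ \cite{Fu}. As $\Pi$ is finitely generated, $\Pi^\bullet$ is its profinite completion. So $\Pi^\bullet$ is the kernel of $\widehat H=\varprojlim\wH/n\Pi\to H$, and $\rho_R$ extends to $\rho^\bullet\colon\Pi^\bullet\to R^\bullet$. The pushout $G^\bullet$ of $C/D$ along $R\to R^\bullet$ is also the pushout of $\widehat H$ along $\rho^\bullet$.

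Each element of $\Aut(\C/k)$ thus acts on $G^\bullet$ in two ways: through a lift to $N$, and through $\widehat H$. Both fix $R^\bullet$ pointwise. They differ by a homomorphism $H\to R^\bullet$, so they agree. Hence the action through $\widehat H$ preserves $C/D$. Now let $x\in H$ be generic over $k$. Since the finite covers are irreducible, all points of $\widehat H$ over $x$ have the same type over $k$, and so they are conjugate. It follows that $\rho^\bullet(\Pi^\bullet)\subseteq R$. This image is countable, reduced and cotorsion, hence bounded. The claim follows.

The group $[H,H]$ is linear and its radical is unipotent, so its fundamental group $\Pi\cap[\wH,\wH]$ is finite. A free subgroup $\Pi_0$ of finite index in $\Pi$ therefore embeds in $\wH^\ab$. So $\rho_D|\Pi_0$ extends to a homomorphism $\phi\colon\wH\to D$. Then $x\mapsto t(x)\phi(x)^{-1}$ has finite image on $\Pi$, and it factors through some $\wH/n\Pi$, as required.

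If $G=\wH$, the only homomorphism $\wH\to G$ over $H$ is the identity. It factors through a finite cover exactly when $\Pi$ is finite.
\end{proof}

\subsection{Questions and final comments}

Two cases are not settled by these arguments.

\begin{problem}
Do the last two assertions of Theorem \ref{central} hold for non-central kernels?
\end{problem}

\noindent
Comment: Lemma \ref{local} uses that the action on $Z$ is trivial. In the model of Theorem \ref{independent}(1), a $\sigma$-projective diagram does imply relative categoricity, since the extension is then a covering.

\begin{problem}
Let $T$ be a countable complete $o$-minimal theory of real closed fields and $H$ a definably connected group. Consider a sentence whose models are extensions of $H$ by $\Gamma$. Suppose that it is relatively categorical, has a model over every model of $T$, and is preserved by restriction to elementary submodels of the field. Must its models be induced by the $o$-minimal universal cover of $H$?
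\end{problem}

\noindent
Comment: Theorem \ref{main} answers this for the models over the reals and their elementary submodels. Some hypothesis on large models is needed, because every extension with countable kernel over a countable field with all elements named is characterized by a Scott sentence.

\end{document}
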